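# Optimal parameterized approximation for stabbing unit squares and rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulos, Knauer, Rote and Werner proved that stabbing axis-parallel unit squares with k axis-parallel lines is W[1]-hard. We determine how well this problem can be approximated in fixed-parameter time: the optimal ratio is 4/3, assuming the Exponential Time Hypothesis. For arbitrary axis-parallel rectangles the optimal ratio is 3/2, assuming only FPT ≠ W[1]. The latter ratio was previously known to lie between 5/4 and 7/4. Deterministic algorithms attain both optimal ratios.

## 1. Introduction

In Rectangle Stabbing we are given a finite family 𝓡 of closed axis-parallel rectangles. A *solution* is a set of horizontal and vertical lines meeting every rectangle, and opt is the minimum size of a solution.

In the *candidate model*, the lines must come from a given finite set P. In the *unrestricted model*, all axis-parallel lines are allowed. The unrestricted model reduces to the candidate model by letting P consist of the lines through the edges of the rectangles. We put n = |𝓡| + |P|.

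An *FPT α-approximation* receives an instance and an integer k and runs in time $f(k)n^{O(1)}$ for a computable f. It either returns a solution of size at most αk or correctly reports that opt > k. Trying k = 1, 2, … then gives a solution of size at most α·opt.

### Previous results

Giannopoulos, Knauer, Rote and Werner [9, Theorem 1] proved that deciding opt ≤ k is W[1]-hard for unit squares in the unrestricted model. Dom, Fellows and Rosamond [5] independently proved W[1]-hardness in the candidate model.

In polynomial time, Gaur, Ibaraki and Krishnamurti [8] gave a 2-approximation, and Elbassioni and Ray [7] obtained a ratio slightly below 2 for unit squares. Elbassioni, Gajjala and Ray [6] recently showed that ratio 2 − ε is NP-hard, even for squares of arbitrary sizes.

The best previous parameterized bounds are due to Chu, Ajaykrishnan, Lokshtanov, Mundhra, Schibler, Xu and Xue [2]. They gave a 7/4-approximation in time $k^{O(k)}n^{O(1)}$. They also showed that, for arbitrary rectangles, there is no FPT (5/4 − ε)-approximation unless FPT = W[1].

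### New results

**Theorem 1 (rectangles).**

- (a) Rectangle Stabbing has a 3/2-approximation running in time $2^{2^{O(k)}}n^{O(1)}$.
- (b) Unless FPT = W[1], it has no FPT (3/2 − ε)-approximation for any ε > 0.

**Theorem 2 (unit squares).**

- (a) Stabbing unit squares has a 4/3-approximation running in time $2^{O(k^2\log k)}n^{O(1)}$.
- (b) Under the Parameterized Inapproximability Hypothesis (PIH), it has no FPT (4/3 − ε)-approximation for any ε > 0. In particular, this holds under the Exponential Time Hypothesis (ETH).
- (c) Unless FPT = W[1], it has no FPT (5/4 − ε)-approximation for any ε > 0.

The algorithms work in the candidate model and the lower bounds hold in the unrestricted model. Hence every statement holds in both models.

Theorem 1 improves both ratios of [2] and closes the gap between them, although our running time depends more steeply on k. Theorem 2(c) strengthens the main theorem of [9] under the same hypothesis. Theorem 2(a) and (b) give the exact threshold for that problem.

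### Method and credits

We introduce a relaxed kind of solution, called a *sketch*, that can be found with 2-SAT. We show how to compute either many disjoint sketches or a short list of lines on which to branch. We then show that many disjoint sketches can be combined into an actual solution.

The first step uses iterative reweighting, as in Clarkson [3] and Brönnimann and Goodrich [1]. The use of 2-SAT for lines confined to strips, and a factor 3/2 arising from alternation along an axis, also appear in [2]. Our lower bounds, like that of [2], build on the adjacency and consistency gadgets of [9]. They also use Lin's theorem on approximating Clique [11] and the multilayered construction of Dinur, Guruswami, Khot and Regev [4].

## 2. Sketches

View the vertical candidates as points on the x-axis and the horizontal candidates as points on a separate y-axis. In Sections 2–4, a *point* is a candidate, and an *interval* is a set of consecutive points on one axis.

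A rectangle has two *traces*, one per axis, consisting of the candidates that meet it. Each trace is a possibly empty interval. A set of points is a solution exactly when it meets a trace of every rectangle. We assume that every rectangle meets some candidate, since otherwise there is no solution.

**Definition.** A *k-sketch* S is a family of pairwise disjoint nonempty intervals, called *blocks*, of the following two kinds.

- A *thin* block has one distinguished point, its *mark*. Its *core* consists of that point.
- A *thick* block has at least two points. Its two endpoints are its marks, and its core is the whole block.

We say that S *catches* a trace if the trace meets a core of S or meets at least two blocks of S. We require that S has at most k marks and that S catches at least one trace of every rectangle.

Two sketches are *disjoint* if no point lies in a block of both.

**Lemma 3.** Given disjoint blocks labelled thin or thick, one can decide in polynomial time whether the marks of the thin blocks can be chosen to form a k-sketch, and find such a choice.

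*Proof.* The number of marks is determined by the labels and is checked directly. Ignore every rectangle with a trace that meets a thick block or two blocks, since that trace is always caught. Each trace of a remaining rectangle meets at most one block, and that block is thin. If neither trace meets a block, no choice works.

For a thin block B and p ∈ B, introduce a Boolean variable $z_{B,p}$ meaning "the mark of B is at least p". Add the clauses $z_{B,\min B}$ and $z_{B,p'}\Rightarrow z_{B,p}$ for p < p′.

The statement that the mark of B lies in a given subinterval is a conjunction of at most two literals. Each remaining rectangle requires a disjunction of at most two such statements. By distributivity, this is a 2-CNF formula. So the problem is an instance of 2-SAT. ∎

**Lemma 4.** Let 𝓡 ≠ ∅, k ≥ 1 and N ≥ 2. In time $(kN)^{O(k)}n^{O(1)}$ one can find either

1. N pairwise disjoint k-sketches, or
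2. a set Q of O(k³N log n) points that intersects every solution of size at most k.

*Proof.* Put h = 4k²N and ρ = ⌊2k log₂ n⌋ + 1. Start with Q = ∅ and weight w(p) = 1 for every point. Perform ρ rounds, each consisting of three steps.

*Partition.* Scan each axis in order, collecting points into a run of weight at most w(P)/h. If the next point would make the run too heavy, call it a *cut point*, add it to Q, and start a new empty run after it. A cut point and the run before it together weigh more than w(P)/h. So there are fewer than h cut points and at most h + 1 nonempty runs.

*Search.* Apply Lemma 3 to every choice of at most k nonempty runs and every labelling of them. Keep one sketch for each successful choice. Greedily select a maximal pairwise disjoint collection of these sketches. If it has at least N members, stop with outcome 1.

*Reweight.* Otherwise, double the weight of every point in a block of the selected collection. These are at most kN runs, so w(P) grows by a factor of at most 1 + kN/h = 1 + 1/(4k).

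If all rounds finish, output Q. We have |Q| ≤ hρ, and the running time is as stated.

Suppose that a solution O with |O| ≤ k avoids Q. In any round, take the runs that meet O. Label such a run thin if it contains exactly one point of O, and use that point as its mark. Label the others thick. There are at most |O| marks, and the cores contain O, so this is a k-sketch. It is nonempty because 𝓡 ≠ ∅. By maximality, one of its runs is a block of the selected collection.

Thus some point of O is doubled in every round, and some point is doubled at least ρ/k times. Consequently

$$2^{\rho/k}\le n\left(1+\frac1{4k}\right)^{\rho}\le n\,2^{\rho/(2k)}.$$

This gives ρ ≤ 2k log₂ n, a contradiction. ∎

**Proposition 5.** Consider a class of instances closed under deleting rectangles. Let α ≥ 1, and let N(k) ≥ 2 be nondecreasing and computable in time polynomial in k and N(k). Suppose that any N(k) pairwise disjoint k-sketches can be turned into a solution of size at most αk, in time polynomial in k, N(k) and n. Then the class has an α-approximation running in time $(kN(k))^{O(k)}n^{O(1)}$.

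*Proof.* If 𝓡 = ∅, return the empty set. Otherwise, if k = 0, report opt > k. In all other cases apply Lemma 4 with N = N(k).

In outcome 1, use the assumed procedure. In outcome 2, branch on p ∈ Q: delete the rectangles stabbed by p and recurse with parameter k − 1. If some branch returns a solution, adding p gives a solution of size at most 1 + α(k − 1) ≤ αk. If no branch does, then opt > k by the property of Q.

The recursion tree has $(kN(k))^{O(k)}(\ln n)^k$ nodes. The time bound follows from $(\ln n)^k\le k!\,e^{\ln n}=k!\,n$. ∎

## 3. The 3/2-approximation for rectangles

We find three sketches in a regular relative position, merge their marks, and keep every second mark.

For disjoint sketches S and T, list their marks in order on each axis, writing 1 for a mark of S and 2 for a mark of T. Call the resulting pair of words pat(S,T). For k-sketches there are at most $q=3^{2k+2}$ possible patterns.

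Every q-colouring of the edges of a complete graph on 3·q! vertices has a monochromatic triangle, by the standard bound in Ramsey's theorem. Put $N(k)=3\cdot q!=2^{2^{O(k)}}$. Given N(k) disjoint k-sketches, order them arbitrarily and colour each pair S < T by pat(S,T). By trying all triples, we find sketches with

$$\operatorname{pat}(S_1,S_2)=\operatorname{pat}(S_1,S_3)=\operatorname{pat}(S_2,S_3).\tag{1}$$

Fix an axis. By (1), the three sketches have equally many marks on it. Let $p_1<\dots<p_s$ be the merged list of these marks.

**Lemma 6.** If $p_{j-1}$ and $p_{j+1}$ belong to the same sketch, then so does $p_j$.

*Proof.* Suppose that $p_{j-1}$ and $p_{j+1}$ belong to S, while $p_j$ belongs to T ≠ S. The outer two are then the i-th and (i+1)-st marks of S on this axis, for some i.

For a ≠ b, let g(a,b) be the number of marks of $S_b$ between the i-th and (i+1)-st marks of $S_a$. By (1),

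$$g(1,2)=g(1,3)=g(2,3),\qquad g(2,1)=g(3,1)=g(3,2).$$

Between the two marks of S there is one mark of T and no mark of the third sketch. Hence S is neither $S_1$ nor $S_3$, so $S=S_2$. Condition (1) is preserved by exchanging $S_1$ and $S_3$, so we may assume $T=S_1$. Then g(2,1) = 1.

Since $\operatorname{pat}(S_1,S_2)=\operatorname{pat}(S_1,S_3)$, the mark $p_j$ also lies between the i-th and (i+1)-st marks of $S_3$. So do its immediate neighbours $p_{j-1}$ and $p_{j+1}$, as they are not marks of $S_3$. Therefore g(3,2) ≥ 2, contradicting g(3,2) = g(2,1) = 1. ∎

On each axis select $p_2,p_4,p_6,\dots$. Let L be the set of all selected points. The three sketches have at most 3k marks, so |L| ≤ 3k/2.

**Lemma 7.** A trace that avoids L is caught by at most one of $S_1,S_2,S_3$.

*Proof.* Let I be such a trace, which we may assume is nonempty. On its axis put $p_0=-\infty$, and $p_i=+\infty$ for i > s. Then I lies strictly between $p_{j-1}$ and $p_{j+1}$ for some odd j. It suffices to show that if one of the three sketches, S, catches I, then $p_j$ is a mark of S.

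- If I meets the core of a thin block of S, that core is $\{p_j\}$.
- Suppose I meets a thick block of S. All blocks are disjoint, so its endpoints are consecutive marks $p_i,p_{i+1}$. Since it meets I, we have i ∈ {j − 1, j}. Thus $p_j$ is one of its marks.
- Otherwise I meets two thin blocks of S. A thin block is an interval containing no mark except its own. So the marks of these two blocks are among $p_{j-1},p_j,p_{j+1}$. Either one of them is $p_j$, or Lemma 6 applies. ∎

If L missed a rectangle, its two traces together would be caught by at most two of the three sketches. But each sketch catches one of them. Hence L is a solution, and Proposition 5 proves **Theorem 1(a)**. ∎

## 4. The 4/3-approximation for unit squares

Now every trace is the set of candidates in a closed real interval of length 1. Put

$$t=8k+9,\qquad s=t+9k,\qquad N(k)=k\cdot k!\cdot s^{k+1}.$$

From N(k) disjoint k-sketches we construct three solutions of total size at most 4k.

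### 4.1 Zones

On each axis that has candidates, let $q_1$ be the first point. If $q_j$ is not the last point, let $q_{j+1}$ be the largest point in $(q_j,q_j+1]$. If there is no point in that range, let $q_{j+1}$ be the next point after $q_j$.

The *zones* are $Z_1=\{q_1\}$ and, for j ≥ 2, the set $Z_j$ of points in $(q_{j-1},q_j]$. Put $q_0=q_1$. The zones partition the points and have two properties.

**(Z1)** A trace meeting $Z_j$ contains $q_{j-1}$ or $q_j$.

Indeed, either $Z_j=\{q_j\}$ or $q_j-q_{j-1}\le1$. In the latter case, a closed unit interval meeting $[q_{j-1},q_j]$ contains one of its endpoints.

**(Z2)** A trace meets at most two zones. If it meets two, they are consecutive zones $Z_j,Z_{j+1}$, and the trace contains $q_j$.

This holds because every point larger than $q_{j+1}$ exceeds $q_j+1$.

### 4.2 Making the sketches uniform

A *sunflower* is a collection of sets whose pairwise intersections all equal one set, its *kernel*. By the Erdős–Rado sunflower lemma, any $r!\,s^r$ distinct sets of size r ≥ 1 contain a sunflower with s members. The usual greedy proof finds one in polynomial time.

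For a sketch S, let

$$F(S)=\{(Z,i): Z\text{ is a zone},\ i\ge1,\text{ and }S\text{ has at least }i\text{ marks in }Z\}.$$

Then 1 ≤ |F(S)| ≤ k. Among our N(k) sketches, either s have the same set F(S), or at least $k!\,s^k$ have distinct sets of a common size. In both cases we obtain s sketches whose sets form a sunflower. Keep only these.

Let κ(Z) be the number of pairs (Z,i) in the kernel. Then $\sum_Z\kappa(Z)\le k$. Every sketch has at least κ(Z) marks in Z, and at most one sketch has more.

Call a zone *active* if κ(Z) ≥ 1. There are at most k active zones. An inactive zone meets blocks of at most three sketches. Indeed, at most one sketch has a mark in it, and a block that meets the zone without having a mark there contains one of the zone's two endpoints.

For each active zone Z, discard the following sketches:

- the sketch with more than κ(Z) marks in Z, if there is one;
- the at most two sketches with a block containing an endpoint of Z;
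- the at most six sketches with a block meeting an inactive zone next to Z.

At most 9k sketches are discarded. Keep exactly t of the others. From now on, "sketch" means one of these t.

Call a trace *active* if it meets an active zone. The discarding rules and (Z2) give three facts.

**(F1)** An inactive trace meets blocks of at most six sketches.

**(F2)** Every block that meets an active trace is contained in an active zone.

**(F3)** Every sketch has exactly κ(Z) marks in each active zone Z.

To see (F2), note that the block meets an active zone or a neighbour of one. By the third rule, the zone it meets is active. By the second rule, the block lies inside that zone.

### 4.3 Three sets on each axis

For an axis d ∈ {x,y}, let $\kappa_d$ be the sum of κ(Z) over its zones. Let $b_d$ be the number of indices j for which $Z_j$ and $Z_{j+1}$ are both active.

**Lemma 8.** In polynomial time one can find sets $A_d,H_d,M_d$ of points on axis d with the following properties for traces on that axis.

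1. $|A_d|\le2\kappa_d-b_d$, and $A_d$ meets every active trace.
2. $|H_d|\le\kappa_d$, and $H_d$ meets every trace caught by at least t − 6 sketches.
3. $|M_d|\le\kappa_d+b_d$, and $M_d$ meets every trace caught by more than t/2 sketches.

*Proof.* (1) Take $q_{j-1}$ and $q_j$ for every active zone $Z_j$, and apply (Z1). There are at most $\kappa_d$ active zones on this axis, and each consecutive pair of them shares one chosen point.

(2) Call a trace *heavy* if at least t − 6 sketches catch it. Since t − 6 > 6, heavy traces are active by (F1).

Suppose there are $\kappa_d+1\le k+1$ pairwise disjoint heavy traces on this axis. At most 6(k+1) sketches fail to catch one of them. At most 2(k+1) sketches have a block containing an endpoint of one of them. Since t > 8(k+1), some sketch has a block inside each of these traces. By (F2), it has at least $\kappa_d+1$ marks in active zones of this axis, contradicting (F3).

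For intervals, the minimum size of a hitting set equals the maximum size of a disjoint subfamily, and the greedy algorithm finds a minimum hitting set. Applied to the heavy traces, this gives $H_d$.

(3) If κ(Z) = 1, the t sketches have t distinct marks in Z. Put their median into $M_d$; recall that t is odd. If $\kappa(Z_j)\ge2$, put $q_{j-1}$ and $q_j$ into $M_d$. Finally, add $q_j$ whenever $Z_j$ and $Z_{j+1}$ are both active. This uses at most $\kappa_d+b_d$ points.

Let I be a trace avoiding $M_d$. If I is inactive, at most 6 < t/2 sketches catch it. If I is active, then (Z2) shows that it meets exactly one active zone Z, and (Z1) shows that κ(Z) = 1.

By (F2) and (F3), I then meets at most one block of each sketch, and that block is thin and lies in Z. So a sketch catches I only if I contains its mark in Z. As I is an interval avoiding the median, it contains at most (t − 1)/2 of these marks. ∎

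We claim that each of

$$A_x\cup H_y,\qquad H_x\cup A_y,\qquad M_x\cup M_y$$

is a solution.

If a rectangle avoids $A_x$, its x-trace is inactive and is caught by at most six sketches. Its y-trace is therefore caught by at least t − 6 sketches and meets $H_y$. The second set is symmetric. For the third, each of the t sketches catches a trace of the rectangle. Since t is odd, one of its traces is caught by more than t/2 sketches.

By Lemma 8, the three sizes sum to at most

$$\sum_{d\in\{x,y\}}\big((2\kappa_d-b_d)+\kappa_d+(\kappa_d+b_d)\big)\le4k.$$

The smallest solution has size at most 4k/3. Proposition 5 proves **Theorem 2(a)**. ∎

## 5. Lower bounds

Write [D] = {1,…,D}. Intervals in this section are closed real intervals with integer endpoints. Rounding the coordinate of a line to a nearest integer preserves all its intersections, so we only consider lines at integer coordinates. An interval on an axis is *hit* if it contains the coordinate of a chosen line perpendicular to that axis.

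To *force* an x-interval I *with multiplicity* M, add squares $I\times J_1,\dots,I\times J_M$, where the $J_i$ are pairwise disjoint and have the same length as I. Any solution with fewer than M lines hits I. Conversely, one line hitting I stabs all these squares. We force y-intervals symmetrically.

Let ω(G) denote the clique number of G. We use the following result.

**Lin's theorem [11].** For every δ > 0, unless FPT = W[1], no algorithm running in time $f(k)|G|^{O(1)}$ distinguishes ω(G) ≥ k from ω(G) < δk.

### 5.1 Rectangles: proof of Theorem 1(b)

Let G be a simple graph on [D], with D ≥ 2, and fix an even m ≥ 2. We build k gadgets, which use disjoint coordinate ranges on each axis.

On each axis a gadget has m adjacent *windows*. Relative to the gadget's offset, *position* a ∈ [D] of window i ∈ [m] is the coordinate (i − 1)D + a. Define the following x-intervals.

- $X_i[\le a]$, $X_i[\ge a]$ and $X_i[=a]$ span the positions of window i that satisfy the stated condition.
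- For i < m, $X_i[\ne a]$ spans the integers strictly between position a of window i and position a of window i + 1.

Define the y-intervals $Y_i[\cdot]$ in the same way. A superscript identifies the gadget when needed.

To *assign u* to a gadget means to choose position u in all its 2m windows. These lines hit one of the intervals above exactly when u satisfies the condition in its brackets.

Force every window with multiplicity 3mk. Then add the following rectangles, for all indices and positions for which they are defined.

- **(R1)** In each gadget: $X_i[\le a]\times Y_j[\ge a+1]$ and $X_i[\ge a+1]\times Y_j[\le a]$.
- **(R2)** In each gadget: $X_i[\ne a]\times Y_j[=a]$ and $X_i[=a]\times Y_j[\ne a]$.
- **(R3)** For distinct gadgets g, g′ and all a, b that are equal or nonadjacent in G: $X_i^g[\ne a]\times Y_j^{g'}[\ne b]$.

Some of these rectangles are degenerate. Enlarging every rectangle by 1/3 on all sides removes the degeneracy and, by rounding, leaves opt unchanged.

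If G has a k-clique, assign its vertices to the k gadgets. This stabs every rectangle, so opt ≤ 2mk.

For the converse, consider a solution with fewer than 3mk lines. It hits every window. Call a gadget *cheap* if its windows contain at most 3m − 2 lines in total.

**Lemma 9.** For every cheap gadget there are a ∈ [D] and i, j < m such that neither $X_i[\ne a]$ nor $Y_j[\ne a]$ is hit.

*Proof.* Call a window *single* if it contains exactly one line. At most m − 2 of the 2m windows are not single, so both axes have single windows.

By (R1), a single x-window and a single y-window have their lines at the same position. Indeed, if the positions differed, one of the two rectangles indexed by the smaller position would be missed. Hence all single windows of the gadget use one common position a.

On one axis, at most m/2 − 1 windows are not single. By symmetry, assume it is the x-axis. One of the m/2 pairs of windows (1,2), (3,4), …, (m − 1,m) then consists of two single windows. So some $X_i[\ne a]$ is not hit.

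By (R2), the solution contains position a of all m y-windows. The m − 1 intervals $Y_j[\ne a]$ are pairwise disjoint and avoid these m lines. If all were hit, the gadget would contain at least 2m − 1 horizontal and m vertical lines, and would not be cheap. ∎

By (R3), the vertices a obtained from different cheap gadgets are distinct and adjacent. So at most ω(G) gadgets are cheap. A cheap gadget contains at least 2m lines, and every other gadget contains at least 3m − 1. The solution therefore has at least

$$(3m-1)k-(m-1)\omega(G)$$

lines. This bound also holds trivially for solutions with at least 3mk lines.

Thus ω(G) < δk implies

$$\mathrm{opt}>\left(\frac32-\frac1{2m}-\frac\delta2\right)2mk.$$

Choose constants m and δ with 1/(2m) + δ/2 ≤ ε. An FPT (3/2 − ε)-approximation, run with parameter 2mk, would distinguish the two cases in Lin's theorem. ∎

### 5.2 Registers for unit squares

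Let D ≥ 2. All intervals below have length D − 1, so their products become unit squares after scaling. Each *register* occupies its own translate of the range [−D, 3D] on one axis, and these ranges are disjoint. Coordinates below are relative to the register, and a ∈ [D].

A *single register* Y has one window [1,D] and the intervals

$$Y[\le a]=[a-D+1,\,a],\qquad Y[\ge a]=[a,\,a+D-1].$$

If the only line in its range is at v ∈ [D], these are hit exactly when v ≤ a and v ≥ a, respectively. We call v its *state*.

A *double register* X has two windows [1,D] and [D+2, 2D+1], and the intervals

$$X[\le a]=[a-D+1,\,a],\quad X[\ne a]=[a+1,\,a+D],\quad X[\ge a]=[a+D+1,\,a+2D].$$

It has *state* (u,u′) ∈ [D]² if the only lines in its range are at u and D + 1 + u′. In that case:

- X[≤ a] is hit if and only if u ≤ a;
- X[≥ a] is hit if and only if u′ ≥ a;
- X[≠ a] is *not* hit if and only if u ≤ a ≤ u′.

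To *assign u* to a register means to give it state u or (u,u). Each of its intervals is then hit exactly when u satisfies the condition in its brackets.

To *link* an x-register X and a y-register Y, add the squares

$$X[\le a]\times Y[\ge a+1],\qquad X[\ge a+1]\times Y[\le a]\qquad(1\le a<D).$$

Assigning the same value to both registers stabs these squares. Conversely, suppose a solution gives the registers states (u,u′) and (v,v′), where v′ = v if Y is single. Then

$$u\le v'\qquad\text{and}\qquad v\le u'.\tag{2}$$

Indeed, if u > v′, the first square with a = v′ is missed. If v > u′, the second square with a = u′ is missed.

### 5.3 Proof of Theorem 2(c)

Let G be a simple graph on [D]. For each g ∈ [k], create a gadget of two linked double registers, $X^g$ on the x-axis and $Y^g$ on the y-axis. Force all windows with multiplicity 5k. Within each gadget add, for all a ∈ [D],

$$X[\ne a]\times Y[\le a],\quad X[\ne a]\times Y[\ge a],\quad X[\le a]\times Y[\ne a],\quad X[\ge a]\times Y[\ne a].\tag{3}$$

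For g ≠ g′ and all a, b that are equal or nonadjacent, add $X^g[\ne a]\times Y^{g'}[\ne b]$.

If G has a k-clique, assign its g-th vertex to both registers of gadget g. This shows opt ≤ 4k.

In a solution with fewer than 5k lines, every gadget contains at least four lines. Consider a gadget with exactly four. Its registers have states (u,u′) and (v,v′). If both u > u′ and v > v′, then (2) gives u ≤ v′ < v ≤ u′ < u, which is impossible.

By symmetry, assume u ≤ u′, and put a = u. Then X[≠ a] is not hit. By (3) we have v ≤ a ≤ v′, so Y[≠ a] is not hit either.

The squares between gadgets show that the values a of the four-line gadgets are distinct and form a clique. Hence opt ≥ 5k − ω(G). If ω(G) < 4εk, this exceeds (5/4 − ε)·4k. Lin's theorem completes the proof. ∎

### 5.4 Proof of Theorem 2(b)

We use PIH, introduced in [12], in the following form. Guruswami, Lin, Ren, Sun and Wu [10] proved that it follows from ETH.

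**PIH.** There is η > 0 for which no FPT algorithm distinguishes satisfiable binary constraint satisfaction instances from those in which every assignment violates at least an η fraction of the constraints. The parameter is the number of variables.

A *projection game* is a bipartite graph (A,B,E) with a finite label set at each vertex. Each edge e has ends a(e) ∈ A and b(e) ∈ B, and a map $\pi_e$ from the labels of a(e) to those of b(e). A labelling satisfies e if $\pi_e$ maps the label of a(e) to the label of b(e). The *value* is the maximum fraction of edges satisfied by a labelling.

We use the following consequence of Rao's parallel repetition theorem [13]. For all η′, σ > 0 there is r, independent of the label sets, such that the r-fold parallel repetition of any projection game of value at most 1 − η′ has value less than σ.

A *projection system* has K variables with finite nonempty domains, and constraints (z,z′,π). Such a constraint requires the value of z′ to be the image under π of the value of z. A set of variables is *consistent* if it has an assignment satisfying all constraints with both variables in the set.

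The next lemma adapts the multilayered construction of [4].

**Lemma 10.** Assume PIH and let δ > 0. No FPT algorithm with parameter K distinguishes satisfiable projection systems from those in which every consistent set has fewer than δK variables.

*Proof.* Start with a PIH instance on k variables. If a pair of variables carries a fraction w of the constraints, replace those constraints by ⌈k²w⌉ copies of their conjunction. This leaves at most 2k² constraints, preserves satisfiability, and loses at most a factor 2 in η. We may assume that each constraint has a satisfying pair.

Form the projection game that joins each constraint to its two variables. The labels of a constraint are its satisfying pairs, and the maps are the coordinate projections. The value is 1 in the yes case and at most 1 − η/4 in the no case.

A constant number of parallel repetitions gives a game (A,B,E) whose value is, respectively, 1 or less than δ²/2. Here |E| is bounded by a function of k, and the label sets have polynomial size.

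Put L = ⌈2/δ⌉. Create a variable (i,**e**) for each i ∈ {0,…,L} and $\mathbf e=(e_1,\dots,e_L)\in E^L$. Thus $K=(L+1)|E|^L$. The *name* of this variable is

$$\nu(i,\mathbf e)=\big(b(e_1),\dots,b(e_i),a(e_{i+1}),\dots,a(e_L)\big).$$

Its domain is the product of the label sets of these L vertices.

For every **e** and i < j, consider the map that applies $\pi_{e_\ell}$ in each coordinate ℓ with i < ℓ ≤ j and leaves the other coordinates unchanged. Impose this map as a constraint from every variable named ν(i,**e**) to every variable named ν(j,**e**).

The construction takes FPT time. A labelling satisfying all edges of the game gives a satisfying assignment of the system.

Conversely, take a consistent set of at least δK variables, together with its assignment. For every name occurring in the set, choose one variable of the set with that name and give its value to the name.

For uniformly random **e**, let Λ count the indices i for which ν(i,**e**) has a value. Then μ = 𝔼Λ ≥ δ(L+1) ≥ 2. By convexity,

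$$\mathbb E[\Lambda(\Lambda-1)]\ge\mu(\mu-1)\ge\delta^2(L+1)^2/2.$$

So for some i < j, both ν(i,**e**) and ν(j,**e**) have values with probability at least δ²/2. Fix all coordinates of **e** except $e_j$ so that this remains true.

Now ν(i,**e**) depends only on $a(e_j)$, and ν(j,**e**) depends only on $b(e_j)$. Label each vertex with the j-th coordinate of the value of its corresponding name, or arbitrarily if that name has no value. Whenever both names have values, the constraint between their chosen variables shows that $e_j$ is satisfied. The game thus has value at least δ²/2, which excludes the no case. ∎

We may assume that all domains in Lemma 10 equal [D] for some D ≥ 2. To arrange this, choose for each variable z a surjection $\varphi_z$ from [D] onto its domain and a right inverse $\psi_z$. Replace the map π in each constraint (z,z′,π) by $\psi_{z'}\circ\pi\circ\varphi_z$. The consistent sets do not change.

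Given such a system, create for each variable z a double x-register $X^z$ and a single y-register $Y^z$, and link them. Force all windows with multiplicity 4K. For every constraint (z,z′,π) and every a ∈ [D], add the squares

$$X^z[\ne a]\times Y^{z'}[\le\pi(a)],\qquad X^z[\ne a]\times Y^{z'}[\ge\pi(a)].\tag{4}$$

If the system is satisfiable, assign the value of each variable to both its registers. This stabs all squares, so opt ≤ 3K.

In a solution with fewer than 4K lines, the two registers of each variable together contain at least three lines. Let T be the set of variables for which they contain exactly three. For z ∈ T, the registers have states $(u_z,u'_z)$ and $v_z$. By (2), $u_z\le v_z\le u'_z$, so $X^z[\ne v_z]$ is not hit.

If (z,z′,π) is a constraint with z, z′ ∈ T, the squares (4) with $a=v_z$ therefore force $v_{z'}=\pi(v_z)$. Hence T is consistent. The solution has at least 4K − |T| lines, so in the no case of Lemma 10 we have opt > (4 − δ)K.

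Take δ = 3ε. An FPT (4/3 − ε)-approximation, run with parameter 3K, would distinguish the two cases of Lemma 10. This proves **Theorem 2(b)**. ∎
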